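\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Short Proofs for the Regularized Area and the Helfrich Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Palmer and P\'ampano related the Helfrich energy to a regularized capillary energy in the hyperbolic space ${\bf H}^3$ and characterized the equilibria of the latter. We obtain their identity by inserting one vector field into the balancing formula for a drop, and we characterize the equilibria using only this identity and the standard variation formulas. Their two rigidity theorems also receive short proofs, one of them without its hypothesis on the genus.\\

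\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich Energy, Renormalized Area, Balancing Formula, Reduced Membrane Equation.

\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A05, 53A10.
\end{abstract}

\section{Introduction}

The bending energy which Helfrich \cite{H} assigned to a membrane $\Sigma$ with mean curvature $H$ and spontaneous curvature $c_o\in{\bf R}$ is, apart from a constant factor and a total Gaussian curvature term,
$$\mathcal{H}[\Sigma]:=\int_\Sigma\left(H+c_o\right)^2d\Sigma\,.$$
Its Euler-Lagrange equation has order four. Among its solutions are those of the second order \emph{reduced membrane equation} of \cite{PP2},
\begin{equation}\label{RME}
H+c_o=-\frac{\nu_3}{z}\,,
\end{equation}
where $z$ is the height and $\nu_3$ is the last component of the unit normal. In the half-space model of ${\bf H}^3$, this equation describes drops subject to gravity. For surfaces reaching the ideal boundary at a right angle, Palmer and P\'ampano \cite{PP} regularized the energy of such a drop. Their main result is an identity for the resulting functional $\mathcal{G}_R$, which shows that
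$$-\mathcal{G}_R[\Sigma]\leq\mathcal{H}[\Sigma]\,,$$
with equality exactly when \eqref{RME} holds and, in particular, at every equilibrium of $\mathcal{G}_R$ (Theorems 3.1 and 4.1 of \cite{PP}). Their proof treats the potential and the area separately, the latter by integrating $\Delta\ln z$. For $c_o=0$, a second proof, based on conformal invariance and the Gauss-Bonnet Theorem, appears in Theorem 4.2 of \cite{P}. For the equilibria, \cite{PP} draws on four earlier computations: the interior Euler-Lagrange equation, the full first variation of $\mathcal{H}$, the fact that \eqref{RME} implies the Helfrich equation, and a flux formula.

In this note we prove both statements in full and quote none of these results. The identity (Theorem \ref{identity}) comes from one substitution, which produces the area, the potential and both counterterms at once. The original calculation was already short and rests on the same divergence theorems, so the saving in this step is modest. The larger saving concerns the equilibria (Theorem \ref{equilibria}). There the identity itself shows that \eqref{RME} implies the Helfrich equation, and homogeneity replaces the flux formula.

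We also simplify the two rigidity theorems of \cite{PP}. Theorem \ref{hemisphere} shows that for $c_o=0$ all equilibria are hemispheres. It uses the maximum principle in place of the Hopf differential and needs no assumption on the topology. Theorem \ref{axial} gives axial symmetry without the fourth order Jacobi operator.

\section{Preliminaries}

Let $(x,y,z)$ be coordinates on ${\bf R}^3$ and put $E_3=(0,0,1)$. A surface $\Sigma$ is called \emph{admissible} if it is smooth, compact, connected and embedded, its interior lies in $\{z>0\}$, and it meets $\{z=0\}$ orthogonally along its nonempty boundary. We write $\Omega$ for the region between $\Sigma$ and this plane, $X$ for the position vector, $\nu$ for the unit normal pointing out of $\Omega$, and $n$ for the outward conormal. Thus $n=-E_3$ and $\nu_3=0$ on $\partial\Sigma$. Set
$$h:=H+c_o\,,\quad\quad\quad\eta:=\frac{\nu_3}{z}\,.$$
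Since $z$ vanishes to exactly first order on $\partial\Sigma$, the function $\eta$ is smooth up to the boundary. The hyperbolic mean curvature and area element are $\widehat{H}=Hz+\nu_3$ and $d\widehat{\Sigma}=z^{-2}d\Sigma$, so that
\begin{equation}\label{hyp}
\left(\widehat{H}+c_oz\right)^2d\widehat{\Sigma}=(h+\eta)^2\,d\Sigma\,.
\end{equation}

The sign of $H$ is fixed by $\Delta X=2H\nu$. For a normal variation $\delta X=\psi\nu$ we have the standard formulas
\begin{equation}\label{var}
\delta(d\Sigma)=-2H\psi\,d\Sigma\,,\quad\quad\delta\nu=-\nabla\psi\,,\quad\quad 2\,\delta H=\Delta\psi+\lVert d\nu\rVert^2\psi\,.
\end{equation}

For small $\epsilon>0$, let $\Sigma_\epsilon$ and $\Omega_\epsilon$ be the parts of $\Sigma$ and $\Omega$ in $\{z\geq\epsilon\}$, and let $P_\epsilon:=\Omega\cap\{z=\epsilon\}$. The divergence theorems on $\Sigma_\epsilon$ and $\Omega_\epsilon$ combine into the classical \emph{balancing formula}: for any smooth vector field $W$ on $\{z>0\}$,
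\begin{equation}\label{balance}
\begin{split}
\int_{\Sigma_\epsilon}\dv_\Sigma W\,d\Sigma-2c_o\int_{\Omega_\epsilon}\dv W\,dV={}&-2\int_{\Sigma_\epsilon}h\,W\cdot\nu\,d\Sigma\\
&+\oint_{\partial\Sigma_\epsilon}W\cdot n\,ds+2c_o\int_{P_\epsilon}W\cdot E_3\,dx\,dy\,.
\end{split}
\end{equation}
Here $\dv_\Sigma W=\dv W-\nu\cdot D_\nu W$ is the tangential divergence.

\section{Identity for the Functional $\mathcal{G}_R$}

Following \cite{PP}, define $\mathcal{G}_R:=\mathcal{A}_R-2c_o\,\mathcal{U}_R$, where $\mathcal{A}_R$ and $\mathcal{U}_R$ are the limits as $\epsilon\to0^+$ of
$$\mathcal{A}_\epsilon:=\int_{\Sigma_\epsilon}\frac{d\Sigma}{z^2}+\frac{1}{\epsilon}\oint_{\partial\Sigma_\epsilon}\partial_nz\,ds\,,\quad\quad\quad
\mathcal{U}_\epsilon:=\int_{\Omega_\epsilon}\frac{dV}{z^2}-\frac{\lvert P_\epsilon\rvert}{\epsilon}\,.$$
The first limit is the renormalized area of \cite{GW,AM}, and the second is a regularized gravitational potential.

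\begin{theorem}\label{identity}
For every admissible surface $\Sigma$ and every $c_o\in{\bf R}$, these limits exist and
\begin{equation}\label{main}
-\mathcal{G}_R[\Sigma]+\int_\Sigma\left(\widehat{H}+c_oz\right)^2d\widehat{\Sigma}=\mathcal{H}[\Sigma]\,.
\end{equation}
Consequently $-\mathcal{G}_R[\Sigma]\leq\mathcal{H}[\Sigma]$, and the two sides agree precisely when $\Sigma$ satisfies \eqref{RME}.
\end{theorem}
{\it Proof.\:} Take $W=E_3/z$ in \eqref{balance}. Since $\dv W=-z^{-2}$, $\dv_\Sigma W=\eta^2-z^{-2}$ and $W\cdot\nu=\eta$, the formula reads
\begin{equation}\label{truncated}
\mathcal{A}_\epsilon-2c_o\,\mathcal{U}_\epsilon=\int_{\Sigma_\epsilon}\left(\eta^2+2h\eta\right)d\Sigma=\int_{\Sigma_\epsilon}\left([h+\eta]^2-h^2\right)d\Sigma\,.
\end{equation}
The integrand is bounded and $c_o$ is arbitrary, so both limits exist. Letting $\epsilon\to0^+$ and using \eqref{hyp} gives \eqref{main}. The integral in \eqref{main} is nonnegative, and it vanishes only if $h+\eta\equiv0$, which is \eqref{RME}. {\bf q.e.d.}
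\\

Comparing the coefficients of $c_o$ in \eqref{truncated} also gives
\begin{equation}\label{UR}
\mathcal{U}_R[\Sigma]=-\int_\Sigma\eta\,d\Sigma\,.
\end{equation}
As an illustration, a hemisphere of radius $R$ has $\eta=-H=1/R$, so that $\mathcal{G}_R=4\pi c_oR-2\pi$.

\begin{remark}
The field $E_3/z$ already occurs in \cite{PP}, in the proof of \eqref{UR}, and its tangential part is $\nabla\ln z$. Testing the first variation with a singular field and completing a square is the device behind Simon's monotonicity formula \cite{S}, which was adapted to the Helfrich energy in \cite{RS}. In those works the field is singular at a point rather than along a plane.
\end{remark}

\section{Equilibria of $-\mathcal{G}_R$}

A variation is \emph{admissible} if it is a smooth family of admissible surfaces. An \emph{equilibrium} is an admissible surface at which $\delta\mathcal{G}_R=0$ for all such variations.

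\begin{theorem}\label{equilibria}
The equilibria of $-\mathcal{G}_R$ are exactly the admissible surfaces which satisfy \eqref{RME} and have $\partial_nH=0$ on $\partial\Sigma$. Each of them satisfies $-\mathcal{G}_R[\Sigma]=\mathcal{H}[\Sigma]$, the Helfrich equation
\begin{equation}\label{ELH}
\Delta H+h\left(\lVert d\nu\rVert^2-2Hh\right)=0\,,
\end{equation}
and the relation $2c_o\,\mathcal{U}_R[\Sigma]=2c_o\int_\Sigma\left(H+c_o\right)d\Sigma=0$.
\end{theorem}
{\it Proof.\:} A variation $\delta X=\psi\nu$ supported in the interior does not affect the counterterms. Hence,
\begin{equation}\label{interior}
\delta\mathcal{G}_R=\int_\Sigma\left(-\frac{2\nu_3}{z^3}-\frac{2H}{z^2}-\frac{2c_o}{z^2}\right)\psi\,d\Sigma=-2\int_\Sigma\frac{h+\eta}{z^2}\,\psi\,d\Sigma\,.
\end{equation}
Thus equilibria satisfy \eqref{RME}, and Theorem \ref{identity} gives $-\mathcal{G}_R=\mathcal{H}$ for them.

Suppose now that \eqref{RME} holds, and let $\delta X=\psi\nu+Y$, with $Y$ tangent to $\Sigma$, be any admissible variation. On $\partial\Sigma$, the conditions $\delta z=0$ and $\delta\nu_3=0$ give, in turn, $Y\cdot n=0$ and $\partial_n\psi=0$. In particular, $Y$ does not contribute to $\delta\mathcal{H}$. The function $h+\eta$ varies smoothly and is initially zero, so the integral of its square is stationary. By \eqref{main}, \eqref{var} and Green's formula,
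$$-\delta\mathcal{G}_R=\delta\mathcal{H}=\int_\Sigma\mathcal{E}\,\psi\,d\Sigma-\oint_{\partial\Sigma}\psi\,\partial_nH\,ds\,,$$
where $\mathcal{E}$ is the left-hand side of \eqref{ELH}. By \eqref{interior}, this expression vanishes for all $\psi$ supported in the interior. Therefore $\mathcal{E}\equiv0$, and only the boundary integral remains.

The boundary values of $\psi$ are arbitrary. Indeed, extend $\psi\nu$ from $\partial\Sigma$ to a compactly supported vector field on the plane, and then to a horizontal field independent of $z$. Its flow preserves $z$ and $E_3$, so it is an admissible variation. Hence $\Sigma$ is an equilibrium if and only if $\partial_nH=0$.

Finally, dilations are admissible, and the definitions give $\mathcal{G}_R[\lambda\Sigma]=\mathcal{A}_R[\Sigma]-2c_o\lambda\,\mathcal{U}_R[\Sigma]$. At an equilibrium, then, $2c_o\,\mathcal{U}_R=0$, while $\mathcal{U}_R=\int_\Sigma h\,d\Sigma$ by \eqref{UR} and \eqref{RME}. {\bf q.e.d.}
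\\

This completes the proof of the main result of \cite{PP}. We turn to rigidity, beginning with a fact from Proposition 4.1 of that paper.

\begin{prop}\label{boundary}
On the boundary of an equilibrium, the conormal and the tangent are principal directions, with principal curvatures $\kappa_1=H+c_o$ and $\kappa_2=H-c_o$, respectively.
\end{prop}
{\it Proof.\:} The gradient of $\nu_3=-zh$ at $z=0$ gives $d\nu(E_3)=-hE_3$. So $\kappa_1=h$ and $\kappa_2=2H-h$. {\bf q.e.d.}
\\

The next lemma is classical and goes back to H. Kneser \cite{K}. We include the bisection argument, for which see also \cite{PZ}. For an open disc $B$ in the plane with center $o$ and radius $R$, put $f_B:=\lVert X-o\rVert^2-R^2$.

\begin{lemma}\label{kneser}
The domain $D$ bounded by a smooth Jordan curve $C$ contains an open disc $B$ whose boundary osculates $C$. That is, $f=f_B$ satisfies $f=f_s=f_{ss}=0$ at some point of $C$, where $s$ is the arc length of $C$.
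\end{lemma}
{\it Proof.\:} Suppose not. For a disc $B\subset D$ we have $f_B\geq0$ on $C$, and we call the zeros of $f_B$ on $C$ \emph{contacts}. Let $N$ be the inner normal at $p\in C$. The function $X\mapsto2(X-p)\cdot N/\lVert X-p\rVert^2$ on $C$ extends continuously to $p$, where it equals the curvature. If $k>0$ is its maximum, the disc $B_p$ with center $p+N/k$ and radius $1/k$ lies in $D$. Since it does not osculate, the maximum is attained at a second contact $p^*\neq p$.

Say that an arc of $C$ is \emph{spanned} if its ends $p_1\neq p_2$ are contacts of one disc $B\subset D$. Such arcs exist, and each of them contains a spanned arc of at most half its length. To see this, let $p$ be the midpoint of the arc. If $p^*$ lies on the arc, take the subarc from $p$ to $p^*$. Otherwise, the chords $p_1p_2$ and $pp^*$ run through $D$ and have interlaced ends, so they cross. The affine function $f_B-f_{B_p}$ is nonpositive at $p_1,p_2$ and nonnegative at $p,p^*$. It therefore vanishes at the crossing, and hence at $p_1$. So $p_1$ is a contact of $B_p$, and we take the subarc from $p_1$ to $p$.

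We obtain spanned arcs shrinking to a point $p$. By Rolle's Theorem, each arc contains zeros of $f_B$, $(f_B)_s$ and $(f_B)_{ss}$, where $B$ is its disc. Along a subsequence the centers and radii converge, and the limit function $f$ has $f=f_s=f_{ss}=0$ at $p$. Since $f_{ss}=2+2(X-o)\cdot X_{ss}$, the limit center is not $p$, so the limit radius is positive. The limit disc lies in $D$ and osculates, a contradiction. {\bf q.e.d.}

\begin{theorem}\label{hemisphere}
If $c_o=0$, every equilibrium of $-\mathcal{G}_R$ is a hemisphere, whatever its genus and number of boundary components.
\end{theorem}
{\it Proof.\:} Apply Lemma \ref{kneser} to an innermost component of $\partial\Sigma$. Place the origin at the center of the resulting disc, and let $R$ be its radius and $p$ the point of osculation. On $\Sigma$, put
$$f:=\lVert X\rVert^2-R^2\,,\quad\quad\quad g:=1+H\,X\cdot\nu\,.$$
The disc misses $\partial\Sigma$, so $f\geq0$ on $\partial\Sigma$. From $\Delta X=2H\nu$ and $\nu_3=-zH$ we get
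\begin{equation}\label{fg}
\Delta f=4g\,,\quad\quad\quad\nabla z\cdot\nabla f=2\left(z-\nu_3\,X\cdot\nu\right)=2zg\,.
\end{equation}
Thus $L[f]:=\Delta f-2z^{-1}\nabla z\cdot\nabla f=0$ in the interior. By the strong maximum principle, either $f\equiv0$, and $\Sigma$ is a hemisphere, or $f>0$ in the interior. Assume the latter.

On a thin collar $\{0<z\leq z_o\}$ we have
$$L[z^{7/2}]=\tfrac{7}{2}\,z^{3/2}\left(\tfrac{1}{2}\lVert\nabla z\rVert^2+z\Delta z\right)>0\,.$$
Choose $\mu>0$ with $f\geq\mu z^{7/2}$ on $\{z=z_o\}$. The same inequality holds on $\{z=0\}$, and $f-\mu z^{7/2}$ has no minimum inside the collar. Hence,
\begin{equation}\label{lower}
f\geq\mu z^{7/2}\quad\quad\text{for }0\leq z\leq z_o\,.
\end{equation}

By Proposition \ref{boundary}, along $\partial\Sigma$ we have $X_{ss}=H\nu$. So $f_{ss}=2g$, and $g(p)=0$. Along $\partial\Sigma$ we also have $\partial_n(X\cdot\nu)=-\kappa_1X\cdot n=0$ and $\partial_nH=0$, so $\partial_ng=0$. Follow the gradient line of $z$ which starts at $p$, using $z$ as its parameter. It leaves $p$ in the direction $-n$, so $g=O(z^2)$ on it. By \eqref{fg}, $df/dz=2zg/\lVert\nabla z\rVert^2=O(z^3)$. Since $f(p)=0$, we get $f=O(z^4)$, which contradicts \eqref{lower}. {\bf q.e.d.}

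\begin{remark}
The case of connected boundary is due to Alexakis and Mazzeo (Theorem 7.1 and Remark 7.2 of \cite{AM}). The idea of combining an inscribed osculating circle with a maximum principle at infinity is theirs. We have added the choice of an innermost curve and reduced the analysis to \eqref{fg} and one barrier. The case of genus zero is Theorem 4.2 of \cite{PP}, which counts the zeros of a holomorphic quadratic differential on the doubled surface. For higher codimension, under smallness assumptions, see \cite{GNT}.
\end{remark}

\section{Applications}

\subsection{Closed Helfrich Surfaces.} For axially symmetric discs, the following result is the first half of Proposition 5.1 of \cite{PP}, whose proof relies on \cite{LPP}. We use the theorem that a $\mathcal{C}^{4,\alpha}$ solution of a real analytic elliptic equation of order four is real analytic \cite{M}.

\begin{prop}\label{double}
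The union of an equilibrium $\Sigma$ and its mirror image in $\{z=0\}$ is a closed real analytic surface satisfying \eqref{ELH}.
\end{prop}
{\it Proof.\:} After a horizontal rigid motion, near a boundary point $\Sigma$ is a graph $y=u(x,z)$, $z\geq0$, with $\nu=(-u_x,1,-u_z)/w$ and $w=(1+u_x^2+u_z^2)^{1/2}$. Equation \eqref{RME} becomes $u_z=zhw$. At $z=0$ we get $u_z=0$, whence $w_z=0$, and we also have $h_z=-\partial_nH=0$. Therefore $u_{zzz}=2(hw)_z=0$ there, and the even extension of $u$ is of class $\mathcal{C}^{4,1}$. It solves \eqref{ELH} for $z\neq0$ by Theorem \ref{equilibria}, and for $z=0$ by continuity. For graphs, \eqref{ELH} is a real analytic elliptic equation, so \cite{M} applies, both here and at interior points. {\bf q.e.d.}

\subsection{Axially Symmetric Equilibria.} The last result is Theorem 4.3 of \cite{PP}. As in that paper, the underlying idea is uniqueness for the Cauchy problem. We apply it to the surface itself rather than to a Jacobi field.

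\begin{theorem}\label{axial}
If one boundary component of an equilibrium is a circle, then the equilibrium is invariant under rotations about the vertical line through the center of that circle.
\end{theorem}
{\it Proof.\:} Take this line as the $z$-axis. Near the circle, the surface of Proposition \ref{double} is given in cylindrical coordinates by $r=u(\theta,z)$, where $u$ is analytic and even in $z$. At $z=0$, the function $u$ is constant and $u_z=u_{zzz}=0$. By Proposition \ref{boundary}, $u_{zz}=\pm\kappa_1=\pm(\kappa_2+2c_o)$ is constant there too.

Equation \eqref{ELH} does not contain $\theta$ explicitly and, being quasilinear and elliptic, it can be solved for $u_{zzzz}$. By induction, every $\partial_z^ku(\theta,0)$ is constant, so $u$ is independent of $\theta$. The analytic function $(E_3\times X)\cdot\nu$ thus vanishes near the circle, and hence on the whole connected surface. The rotation field $E_3\times X$ is therefore tangent to the surface, which proves the invariance. {\bf q.e.d.}

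\begin{thebibliography}{99}

\bibitem{AM} S. Alexakis and R. Mazzeo, Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds, \emph{Comm. Math. Phys.} {\bf 297} (2010), 621--651.

\bibitem{GW} C. R. Graham and E. Witten, Conformal anomaly of submanifold observables in AdS/CFT correspondence, \emph{Nuclear Phys. B} {\bf 546} (1999), 52--64.

\bibitem{GNT} M. J. Gursky, K. Nguyen and A. J. Tyrrell, Renormalized area of minimal surfaces in hyperbolic space, arXiv:2606.17190 (2026).

\bibitem{H} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, \emph{Z. Naturforsch. C} {\bf 28} (1973), 693--703.

\bibitem{K} H. Kneser, Neuer Beweis des Vierscheitelsatzes, \emph{Christiaan Huygens} {\bf 2} (1922/23), 315--318.

\bibitem{LPP} R. L\'opez, B. Palmer and \'A. P\'ampano, Axially symmetric Helfrich spheres, arXiv:2501.15668 (2025).

\bibitem{M} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, \emph{Amer. J. Math.} {\bf 80} (1958), 198--218.

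\bibitem{PP2} B. Palmer and \'A. P\'ampano, The Euler-Helfrich functional, \emph{Calc. Var. Partial Differential Equations} {\bf 61} (2022), 79.

\bibitem{PP} B. Palmer and \'A. P\'ampano, Hyperbolic geometry and the Helfrich functional, arXiv:2502.12434 (2025).

\bibitem{P} \'A. P\'ampano, Renormalized area of hypersurfaces in hyperbolic spaces, arXiv:2603.14055 (2026).

\bibitem{PZ} A. Petrunin and S. Zamora Barrera, Moon in a puddle and the four-vertex theorem, arXiv:2107.08455 (2021).

\bibitem{RS} F. Rupp and C. Scharrer, Li-Yau inequalities for the Helfrich functional and applications, \emph{Calc. Var. Partial Differential Equations} {\bf 62} (2023), 45.

\bibitem{S} L. Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} {\bf 1} (1993), 281--326.

\end{thebibliography}

\end{document}
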